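\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\calA}{\mathcal A}
\newcommand{\calG}{\mathcal G}
\newcommand{\calM}{\mathcal M}
\newcommand{\calR}{\mathcal R}
\newcommand{\Fb}{\overline F}
\newcommand{\vv}[1]{\boldsymbol{#1}}
\newcommand{\fddto}{\xrightarrow{\textit{f.d.d.}}}
\DeclareMathOperator{\Leb}{Leb}

\title[Extremes of multiple-stable processes: a short proof]{A short proof of the phase transition for extremes of stationary multiple-stable processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 60G70, 60F17; secondary 60G52, 60G55, 60K05}
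\keywords{Random sup-measure, multiple stable integral, renewal process, stable regenerative set, Poisson approximation, phase transition}

\begin{document}

\begin{abstract}
Bai and Wang found the limits of the empirical random sup-measures of the stable-regenerative multiple-stable model, in a super-critical, a critical and a sub-critical regime. We give a short proof of their theorem for all values of the parameters, with the same constants. One estimate reduces the process, in every regime, to a fixed number of terms at each time. The critical and sub-critical limits then follow together from the computation of one void probability, with no division of time into blocks and no counting of lattice points. The super-critical limit follows from the invariance principle for a single renewal process and a last-renewal decomposition.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec:intro}

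\subsection{Background}
Stationary stable processes generated by null-recurrent Markov chains, introduced by Rosi\'nski and Samorodnitsky \cite{RS96}, are basic examples of long-range dependence. Their extremes cluster along stable regenerative sets. This was shown by Lacaux and Samorodnitsky \cite{LS16} when the memory parameter $\beta$ is below $1/2$, and by Samorodnitsky and Wang \cite{SW19} for all $\beta\in(0,1)$. Replacing the stable integral by a $p$-fold one gives the multiple-stable model, whose partial sums were studied in \cite{BOW20}. Bai and Wang \cite{BW24} discovered that its extremes undergo a phase transition, determined by whether $p$ independent renewal processes meet often, rarely, or only finitely many times.

The proof in \cite{BW24} has one part for each regime. The two parts that lead to Fr\'echet limits are long, and rest on the two-moment method \cite{AGG89} applied to blocks of time. Some special cases have been revisited. For $p=2$ and $\beta<1/2$, a shorter computation of the extremal index is given in \cite{BW23}, where it is noted that the argument does not cover $p\ge3$. Bai, Kulik and Wang \cite{BKW24} refined the block method to obtain point-process convergence for a nonnegative version of the model with $p=2$, $\beta<1/2$ and tail index below one. A variant built from multiple extremal integrals appears in \cite{BC25}. We know of no other proof of the full theorem, and our purpose is to give a short one.

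\subsection{Random sup-measures}
A sup-measure on $[0,1]$ is a map from the open subsets of $[0,1]$ to $[-\infty,\infty]$ that turns unions into suprema. We write ${\rm SM}$ for the space of these maps with the sup vague topology, and $\calG_0$ for the family of nonempty, relatively open subintervals of $[0,1]$. We need one fact from the general theory \cite[Theorem 3.2]{OTV90}: random sup-measures converge weakly in ${\rm SM}$ if their finite-dimensional distributions over $\calG_0$ converge to those of the limit.

Throughout, $\{\Gamma_i\}_{i\in\N}$ are the arrival times of a unit-rate Poisson process. With an independent sequence $\{V_i\}_{i\in\N}$ of i.i.d.\ uniform variables on $(0,1)$, the independently scattered $\alpha$-Fr\'echet random sup-measure is
\[
\calM^{\rm is}_\alpha(G):=\sup\{\Gamma_i^{-1/\alpha}:V_i\in G\},\qquad \sup\emptyset:=-\infty .
\]

\subsection{The stable-regenerative multiple-stable model}
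Fix $\alpha\in(0,2)$, $\beta\in(0,1)$ and $p\in\N$, and put
\[
\beta_q:=1-q(1-\beta),\qquad q\in\N_0 .
\]
Let $\tau\subset\N_0$ be a renewal process started at $0$. Its steps take values in $\N$ and have distribution function $F$ and mass function $f$, with
\begin{equation}\label{eq:F}
\Fb(n):=1-F(n)\sim \mathsf C_Fn^{-\beta}\quad\text{and}\quad \sup_{n\in\N}\frac{nf(n)}{\Fb(n)}<\infty .
\end{equation}
The stationary version of $\tau$ is the infinite measure $\mu:=\sum_{d\ge0}\Fb(d)\PP(d+\tau\in\cdot)$ on subsets of $\N_0$. Let $\Pi=\{(x_i,\varepsilon_i,T_i)\}_{i\in\N}$ be a Poisson process on $E:=(0,\infty)\times\{-1,1\}\times2^{\N_0}$ with intensity
\[
\nu:=\Leb\otimes\tfrac12(\delta_{-1}+\delta_1)\otimes\mu .
\]
We say that the point $(x_i,\varepsilon_i,T_i)$ \emph{covers} $k$ if $k\in T_i$. Write $e_j(z_i:i\in S)$ for the $j$-th elementary symmetric function, that is, the sum of $z_{i_1}\cdots z_{i_j}$ over $i_1<\dots<i_j$ in $S$. The model and its empirical random sup-measure are
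\begin{equation}\label{eq:model}
X_k:=e_p\big(\varepsilon_ix_i^{-1/\alpha}: k\in T_i\big),\quad k\in\N,\qquad M_n(G):=\max_{k/n\in G}X_k .
\end{equation}
This is the process of \cite{BW24}, where $x_i^{-1/\alpha}$ is called $\eta_i$. The series converges almost surely and unconditionally \cite[Theorem 1.3 and Remark 1.5]{SS89}, and we sum it in increasing order of the $x_i$.

\subsection{Main result: the phase transition}
Let $\widetilde\calR$ be the closed range of a $\beta$-stable subordinator, and let $B$ be independent of it with $\PP(B\le s)=s^{1-\beta}$, $s\in[0,1]$. Take i.i.d.\ copies $\{\calR_i\}_{i\in\N}$ of $B+\widetilde\calR$ and i.i.d.\ symmetric signs $\{\varepsilon_i\}_{i\in\N}$, independent of each other and of $\{\Gamma_i\}_{i\in\N}$. For finite $S\subset\N$ put
\[
\calR_S:=\bigcap_{i\in S}\calR_i,\qquad \sigma(S):=e_p\big(\varepsilon_i\Gamma_i^{-1/\alpha}:i\in S\big).
\]
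With $p':=\max\{q\in\N:\beta_q>0\}$, the limit in the case $\beta_p>0$ is
\begin{equation}\label{eq:limit}
\calM_{\alpha,\beta,p}(G):=\sup\{\sigma(S):\ p\le|S|\le p',\ \calR_S\cap G\ne\emptyset\}.
\end{equation}
To state the constants, let $\tau^{(1)},\tau^{(2)},\dots$ be i.i.d.\ copies of $\tau$, let $\kappa:=\mathsf C_F\Gamma(\beta)\Gamma(1-\beta)$, and for $\beta_p<0$ set
\[
\mathfrak q_{F,p}:=\PP\Big(\bigcap_{i=1}^p\tau^{(i)}=\{0\}\Big),\qquad
\mathsf D_{\beta,p}:=\sum_{s=0}^p(-1)^{p-s}\binom ps(-\beta_s)_+^{p-1}.
\]

\begin{Thm}[Bai and Wang \cite{BW24}]\label{thm:main}
Under \eqref{eq:F}, as $n\to\infty$,
\[
\frac{M_n}{c_n}\Rightarrow
\begin{cases}
\mathfrak C_{F,p}^{1/\alpha}\calM_{\alpha,\beta,p},&\text{if }\beta_p>0,\\[2pt]
\mathfrak C_{F,p}^{1/\alpha}\calM_\alpha^{\rm is},&\text{if }\beta_p\le0,
\end{cases}
\]
in ${\rm SM}$, where
\[
\big(c_n^\alpha,\ \mathfrak C_{F,p}\big)=
\begin{cases}
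\displaystyle\Big(n^{1-\beta_p},\ \Big(\frac{\mathsf C_F}{1-\beta}\Big)^p\Big),&\text{if }\beta_p>0\quad\text{(super-critical)},\\[10pt]
\displaystyle\Big(\frac{n(\log\log n)^{p-1}}{\log n},\ \frac{\kappa^p}{2\,p!\,(p-1)!}\Big),&\text{if }\beta_p=0\quad\text{(critical)},\\[10pt]
\displaystyle\Big(n\log^{p-1}n,\ \frac{\mathfrak q_{F,p}\mathsf D_{\beta,p}}{2\,p!\,(p-1)!}\Big),&\text{if }\beta_p<0\quad\text{(sub-critical)}.
\end{cases}
\]
\end{Thm}

\subsection{Comments}

\begin{Rem}
The proof is shorter for four reasons.
\begin{enumerate}[(i)]
\item We rank the Poisson points separately at each time and keep a fixed number of them. Proposition \ref{prop:reduce} then replaces the three remainder estimates of \cite{BW24}.
\item Time is not cut into blocks. Two overlapping intersections are controlled on all of $[1,n]$ by one use of the Cauchy--Schwarz inequality, and subadditivity shows that each cluster shrinks to a point (Lemma \ref{lem:sparse}). This removes the estimates for equal, adjacent and distant blocks and the choice of a block length. The critical regime then needs no separate proof.
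\item We do not replace $\Gamma_i$ by $i$. Lattice-point counts become integrals, and no step is needed to undo the replacement.
\item For $\beta_p>0$, \cite{BW24} imports from \cite{SW19} the joint convergence of all intersections of the renewal sets, which relies on the intersection theory of regenerative sets. We prove what is needed directly (Lemmas \ref{lem:near} and \ref{lem:hit}), without identifying the law of any limiting intersection.
\end{enumerate}
Besides the facts quoted above and textbook material, we use only the strong renewal theorem \eqref{eq:u}, the invariance principle \eqref{eq:inv} and the Mecke formula \eqref{eq:mecke}.
\end{Rem}

\begin{Rem}
Several ideas come from earlier work. The Poisson approximation for $p$-tuples and the essential cut-off $x_i\le1$ in Section \ref{sec:short} are due to \cite{BW24}, where the cut-off reads $i_p\le w_n$. That paper also pairs a first renewal with a last one, for distinct blocks in the critical regime, and has discrete analogues of the two bounds in \eqref{eq:Q}. The link between $\mathsf D_{\beta,p}$ and the Irwin--Hall density is in \cite{BW23}. That the leading term governs the tail of a multiple series goes back to \cite{SS89}, and dividing the first arrival times by a later one is used for this model in \cite{BKW24}. The outline of Section \ref{sec:long} follows \cite{SW19,BW24}. Lemma \ref{lem:void} is known: it follows, up to a constant, from \cite[Theorem 3.1]{DST16}, and we prove it by the differentiation argument of Janson \cite{J90}.
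\end{Rem}

\begin{Rem}
If $|S|\ge2$, then $\calR_S$ misses $[0,1]$ with positive probability, since one set can jump over $[1/2,1]$ while another starts there. So the hitting condition in \eqref{eq:limit} must be kept even for $G=[0,1]$, although it is dropped in the corollary to the theorem in the arXiv version of \cite{BW24}. The theorem itself is unaffected.
\end{Rem}

Section \ref{sec:prelim} contains the renewal estimates and the reduction common to all regimes. Theorem \ref{thm:main} is proved in Section \ref{sec:long} for $\beta_p>0$ and in Section \ref{sec:short} for $\beta_p\le0$. The letter $C$ stands for constants that do not depend on $n$, and $[\vv x]$ is the product of the coordinates of a vector $\vv x$.

\section{Preliminary results}\label{sec:prelim}

\subsection{Intersections of renewal processes}
Let $u(k):=\PP(k\in\tau)$, so that $u(k)=0$ for $k<0$. Under \eqref{eq:F}, the strong renewal theorem \cite{D97} states that
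\begin{equation}\label{eq:u}
u(k)\sim\kappa^{-1}k^{\beta-1}.
\end{equation}
For $q\in\N$ define
\[
U_q(x):=\sum_{0\le k\le x}u(k)^q,\qquad
\Fb_q(k):=\PP\Big(\bigcap_{i=1}^q\tau^{(i)}\cap[1,k]=\emptyset\Big),\qquad
w_{n,q}:=\sum_{k=0}^{n-1}\Fb_q(k).
\]
Then $\Fb_1=\Fb$, and $w_n:=w_{n,1}\sim\mathsf C_Fn^{1-\beta}/(1-\beta)$. By \eqref{eq:u},
\begin{equation}\label{eq:U}
U_q(n)\sim\frac{n^{\beta_q}}{\kappa^q\beta_q}\ \text{ if }\beta_q>0,\qquad
U_q(n)\sim\frac{\log n}{\kappa^q}\ \text{ if }\beta_q=0,\qquad
U_q(\infty)<\infty\ \text{ if }\beta_q<0 .
\end{equation}

Decomposing according to the last common renewal gives, for $d_1,\dots,d_q,N\in\N_0$,
\begin{equation}\label{eq:last}
\PP\Big(\bigcap_{i=1}^q(d_i+\tau^{(i)})\cap[0,N]\ne\emptyset\Big)=\sum_{k=0}^N\Fb_q(N-k)\prod_{i=1}^qu(k-d_i).
\end{equation}
Taking all $d_i=0$, and using that $\Fb_q$ is nonincreasing, we get
\begin{equation}\label{eq:one}
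\sum_{k=0}^N\Fb_q(N-k)u(k)^q=1\quad\text{and}\quad \Fb_q(N)U_q(N)\le1 .
\end{equation}
For $q=1$ the identity says that $\mu(k\in T)=1$ for every $k$. Under the probability measure $\mu(\,\cdot\,;k\in T)$, the set $T$ continues from $k$ as a copy of $k+\tau$ independent of its past. The same decomposition therefore shows that, for any set $J\subset\N_0$ of $N$ consecutive integers,
\begin{equation}\label{eq:interval}
\mu^q(T_1\cap\dots\cap T_q\cap J\ne\emptyset)=w_{N,q}.
\end{equation}

Part (i) of the next lemma is classical; see \cite[Theorem 8.7.3]{BGT87}.

\begin{Lem}\label{lem:sparse}
Suppose $\beta_q\le0$, and write $A:=T_1\cap\dots\cap T_q\cap[1,n]$.
\begin{enumerate}[(i)]
\item We have $\Fb_q(n)\sim1/U_q(n)$ and $w_{n,q}\sim n\Fb_q(n)$. Also $w_{n,q}=o(n^{1-\beta_q})$.
\item If $G\subset[0,1]$ is a finite union of intervals, then $\mu^q(A\cap nG\ne\emptyset)/w_{n,q}\to\Leb(G)$.
\item For $1\le r<q$ and $A':=T_1\cap\dots\cap T_r\cap T_{q+1}\cap\dots\cap T_{2q-r}\cap[1,n]$,
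\[
\mu^{2q-r}(A\ne\emptyset,\ A'\ne\emptyset)\le C\,U_r(n)\,\frac{w_{n,q}^2}{n}.
\]
\end{enumerate}
\end{Lem}

\begin{proof}
(i) The last claim holds because $w_{n,q}\le n$, and because $\Fb_q\le1/U_q\to0$ when $\beta_q=0$. Splitting the sum in \eqref{eq:one}, with $N=2n$, at $k=n$ now gives
\[
1\le\Fb_q(n)U_q(n)+Cn^{\beta_q-1}w_{n,q}=\Fb_q(n)U_q(n)+o(1).
\]
So $\Fb_q\sim1/U_q$, which is slowly varying by \eqref{eq:U}. It follows that $w_{n,q}\sim n\Fb_q(n)$, and also that $\sum_{k<n}\Fb_q(k)^2\sim w_{n,q}^2/n$.

(ii) Call the ratio $h_n(G)$. For an interval the claim follows from \eqref{eq:interval} and (i). Since $h_n$ is subadditive, $\limsup h_n(G)\le\Leb(G)$ for every finite union of intervals. Apply this to the complement as well, and use $h_n(G)+h_n([0,1]\setminus G)\ge h_n([0,1])=1$.

(iii) If both sets are nonempty, then $\min A\le\max A'$ or $\min A'\le\max A$, and these two cases have equal measure. For $1\le k\le k'\le n$,
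\[
\mu^{2q-r}(\min A=k,\ \max A'=k')=\Fb_q(k-1)\,u(k'-k)^r\,\Fb_q(n-k').
\]
Indeed, $\{\min A=k\}$ depends only on $T_1,\dots,T_q$ up to time $k$, and by \eqref{eq:interval} it has $\mu^q$-measure $w_{k,q}-w_{k-1,q}=\Fb_q(k-1)$. Each of the $r$ shared sets then visits $k'$ with probability $u(k'-k)$. Each of $T_{q+1},\dots,T_{2q-r}$ contains $k'$ with measure one. Finally, the $q$ sets forming $A'$ must have no common point in $(k',n]$. Sum first over the pairs with $k'-k$ fixed. By the Cauchy--Schwarz inequality the total is at most $U_r(n)\sum_{k<n}\Fb_q(k)^2$, as required.
\end{proof}

When $\beta_q>0$, renewal processes that come close to each other are likely to meet soon.

\begin{Lem}\label{lem:near}
If $\beta_q>0$ and $0<\delta<1/4$, then
\[
\liminf_{N\to\infty}\ \min_{0\le d_1,\dots,d_q\le\delta N}\PP\Big(\bigcap_{i=1}^q(d_i+\tau^{(i)})\cap[0,N]\ne\emptyset\Big)\ge1-(4\delta)^{\beta_q}.
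\]
\end{Lem}

\begin{proof}
By \eqref{eq:u}, $u(k-d)\ge(1-o(1))u(k)$ uniformly over $0\le d\le\delta N$ and $2\delta N\le k\le N$. So by \eqref{eq:last} and \eqref{eq:one} the probability is at least
\[
1-o(1)-\sum_{k<2\delta N}\Fb_q(N-k)u(k)^q\ge1-o(1)-\frac{U_q(2\delta N)}{U_q(N/2)} .
\]
The last ratio tends to $(4\delta)^{\beta_q}$ by \eqref{eq:U}.
\end{proof}

\subsection{Two representations and a reduction to finitely many terms}
The points of $\Pi$ can be ranked globally or locally. For the global ranking, list the points that cover some $k\in[1,n]$ in increasing order of $x$, and remove $0$ from their sets. By \eqref{eq:interval} the list has the law of
\begin{equation}\label{eq:global}
\{(\Gamma_i/w_n,\ \varepsilon_i,\ R_{n,i})\}_{i\in\N}.
\end{equation}
Here the three sequences are independent, and the $R_{n,i}$ are i.i.d.\ copies of a random set $R_n\subset\N$ with
\begin{equation}\label{eq:Rn}
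\PP(k\in R_n)=\frac1{w_n},\qquad\PP(\min R_n\le k)=\frac{w_k}{w_n},\qquad k=1,\dots,n.
\end{equation}
Moreover, $R_n-\min R_n$ is a copy of $\tau$ independent of $\min R_n$.

For the local ranking, let $x_{k,1}<x_{k,2}<\cdots$ be the first coordinates of the points that cover $k$, and let $\varepsilon_{k,i}$ be their signs. As $\mu(k\in T)=1$, the sequence $\{(x_{k,i},\varepsilon_{k,i})\}_i$ has the law of $\{(\Gamma_i,\varepsilon_i)\}_i$ for each $k$. Put
\[
m:=\min\{j\ge p:\beta_{j+1}<0\},\qquad X_k^*:=e_p\big(\varepsilon_{k,i}x_{k,i}^{-1/\alpha}:i\le m\big),\qquad M_n^*(G):=\max_{k/n\in G}X_k^* .
\]
Note that $m\ge p'$, and that $m=p$ if $\beta_p\le0$.

\begin{Prop}\label{prop:reduce}
In all three regimes we have, in probability,
\begin{gather}
c_n^{-1}\max_{1\le k\le n}|X_k-X_k^*|\to0,\label{eq:remainder}\\
c_n^\alpha\min_{1\le k\le n}x_{k,1}\cdots x_{k,p-1}\,(x_{k,m+1}\wedge1)\to\infty .\label{eq:gap}
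\end{gather}
\end{Prop}

\begin{proof}
Fix $k$, let $\zeta_i:=\varepsilon_{k,i}(x_{k,m+1}/x_{k,i})^{1/\alpha}$ for $i>m$, and set
\[
W_k:=1+x_{k,m+1}+\Big(2^m\sum_{j=1}^p|e_j(\zeta_i:i>m)|\Big)^\alpha,\qquad
Y_k:=\frac{W_k}{x_{k,1}\cdots x_{k,p-1}\,x_{k,m+1}} .
\]
Sorting the terms of $X_k$ by the number of their indices above $m$, we have
\[
X_k-X_k^*=\sum_{j=1}^p\Big\{e_{p-j}\big(\varepsilon_{k,i}x_{k,i}^{-1/\alpha}:i\le m\big)\,x_{k,m+1}^{-j/\alpha}\Big\}\,e_j(\zeta_i:i>m).
\]
Each expression in braces is at most $2^m(x_{k,1}\cdots x_{k,p-1}x_{k,m+1})^{-1/\alpha}$ in absolute value, so $|X_k-X_k^*|^\alpha\le Y_k$. Since also $W_k\ge1\vee x_{k,m+1}$, both claims follow from
\begin{equation}\label{eq:Y}
c_n^{-\alpha}\max_{1\le k\le n}Y_k\to0\quad\text{in probability}.
\end{equation}

We first check that $W_k$, whose law does not depend on $k$, has all moments. By Newton's identities, each $e_j(\zeta_i:i>m)$ is a polynomial in the power sums $\sum_{i>m}\zeta_i^l$, $1\le l\le p$. We have $|\zeta_{m+1}|=1$. Given $x_{k,m+1}=\gamma$, the ratios $x_{k,i}/\gamma$, $i>m+1$, form a Poisson process of rate $\gamma$ on $(1,\infty)$. So $\sum_{i>m+1}\zeta_i^l$ is conditionally infinitely divisible with jumps bounded by one. Its $j$-th cumulant is $0$ if $lj$ is odd, and is $\gamma\int_1^\infty v^{-lj/\alpha}dv$ if $lj$ is even; the integral is finite because $\alpha<2$. Its conditional moments are thus polynomials in $\gamma$, and $x_{k,m+1}$ has all moments.

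\emph{The case $\beta_p\ge0$.} The moment bounds give $\max_kW_k=O_\PP(n^\epsilon)$ for every $\epsilon>0$. By \eqref{eq:global}, $\max_kx_{k,1}^{-1}=O_\PP(w_n)$. Since $\PP(x_{k,m+1}\le y)\le y^{m+1}$, a union bound gives $\max_kx_{k,m+1}^{-1}=O_\PP(n^{1/(m+1)})$. Hence
\[
\max_{1\le k\le n}Y_k=O_\PP\big(n^{(p-1)(1-\beta)+1/(m+1)+\epsilon}\big).
\]
Now $c_n^\alpha=n^{p(1-\beta)+o(1)}$, and $\beta_{m+1}<0$ means $1/(m+1)<1-\beta$. Taking $\epsilon$ small proves \eqref{eq:Y}.

\emph{The case $\beta_p<0$.} Here $m=p\ge2$. The ratios $x_{k,i}/x_{k,p+1}$, $i\le p$, are distributed as the order statistics of i.i.d.\ uniform variables $V_1,\dots,V_p$, and are independent of $Z:=1\vee(W_kx_{k,p+1}^{-p})$. We have $\EE Z<\infty$ by H\"older's inequality, because $\EE\Gamma_{p+1}^{-s}<\infty$ for $s<p+1$. As $-\log(V_1\cdots V_{p-1})$ has a Gamma law,
\[
\PP(V_1\cdots V_{p-1}\le y)\le y\,(1+\log_+(1/y))^{p-2},\qquad y>0 .
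\]
A union bound over the index of the largest $V_i$ now gives, for $0<t<1$,
\[
\PP(Y_k>1/t)\le p\,\PP(V_1\cdots V_{p-1}\le tZ)\le p\,t\,(1+\log(1/t))^{p-2}\,\EE Z .
\]
So $n\PP(Y_k>\epsilon c_n^\alpha)=O(1/\log n)$ for every $\epsilon>0$, which proves \eqref{eq:Y}.
\end{proof}

By \eqref{eq:remainder}, it remains to find the limits of the finite-dimensional distributions of $M_n^*/c_n$ over $\calG_0$.

\section{Convergence for random sup-measures, $\beta_p>0$}\label{sec:long}

In this regime $w_n^p\sim\mathfrak C_{F,p}c_n^\alpha$, so we have to show that
\begin{equation}\label{eq:goal long}
\big\{w_n^{-p/\alpha}M_n^*(I)\big\}_{I\in\calG_0}\fddto\{\calM_{\alpha,\beta,p}(I)\}_{I\in\calG_0}.
\end{equation}
We construct a coupling under which the convergence holds in probability for each $I$.

\subsection{A coupling of the intersections}
The invariance principle for a single renewal process states that
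\begin{equation}\label{eq:inv}
\tau/n\Rightarrow\widetilde\calR
\end{equation}
in the Fell topology on closed subsets of $[0,\infty)$. It is Skorokhod's stable limit theorem \cite{S57} for the renewal times, composed with the closed-range map, which is $J_1$-continuous at unbounded nondecreasing paths. By \eqref{eq:Rn}, $\min R_n/n\Rightarrow B$, and hence $R_n/n\Rightarrow B+\widetilde\calR$.

We work with \eqref{eq:global}, using the same $\Gamma_i$ and $\varepsilon_i$ for all $n$. By Skorokhod's representation theorem, applied independently for each $i$, we may assume that $R_{n,i}/n\to\calR_i$ almost surely. Write $R_{n,S}:=\bigcap_{i\in S}R_{n,i}$, with $R_{n,\emptyset}:=\N$ and $\calR_\emptyset:=[0,\infty)$. Since $\widetilde\calR$ is Lebesgue-null and $B$ has a density, each $\calR_i$ almost surely avoids any given point.

\begin{Lem}\label{lem:hit}
Let $|S|\le p'$ and $I\in\calG_0$. The events $H_n:=\{R_{n,S}\cap nI\ne\emptyset\}$ and $H:=\{\calR_S\cap I\ne\emptyset\}$ satisfy $\PP(H_n\triangle H)\to0$.
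\end{Lem}

\begin{proof}
We may assume $q:=|S|\ge1$. Let $s_0<s_1$ be the endpoints of $I$. If $H_n$ occurs infinitely often, then by compactness $\calR_S$ meets $[s_0,s_1]$, and so almost surely meets $I$. Thus $\PP(H_n\setminus H)\to0$.

For the converse, fix small $\epsilon,\delta>0$ and partition $(s_0,s_1-2\epsilon]$ into finitely many intervals, called cells, of length at most $\delta\epsilon$. Let $H_n'$ be the event that some cell meets every $R_{n,i}/n$, $i\in S$. On $H^\epsilon:=\{\calR_S\cap(s_0,s_1-2\epsilon]\ne\emptyset\}$, the set $\calR_S$ almost surely meets the interior of a cell, and then $H_n'$ occurs for all large $n$. Thus $\PP(H^\epsilon\setminus H_n')\to0$.

On $H_n'$, condition on the leftmost such cell and on the first point $d_i/n$ of each $R_{n,i}/n$ in it. This conditioning involves $R_{n,i}$ only up to time $d_i$, so the sets continue as independent copies of $d_i+\tau$. Put $d:=\min_id_i$ and $N:=\lceil\epsilon n\rceil$. Then $0\le d_i-d\le\delta N$, and $[d,d+N]\subset nI$ for large $n$. Lemma \ref{lem:near} gives $\limsup_n\PP(H_n'\setminus H_n)\le(4\delta)^{\beta_q}$. Therefore
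\[
\limsup_{n\to\infty}\PP(H\setminus H_n)\le\PP(H\setminus H^\epsilon)+(4\delta)^{\beta_q},
\]
and the right-hand side tends to $0$ as $\epsilon,\delta\downarrow0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}, $\beta_p>0$}
Fix $I\in\calG_0$. We first note that $\calM_{\alpha,\beta,p}(I)>0$ almost surely. Summing the identity in \eqref{eq:one} gives $N\le U_p(N)w_{N,p}$. With $N:=|\N\cap nI|$, Lemma \ref{lem:hit}, \eqref{eq:interval} and \eqref{eq:U} then yield
\[
\PP(\calR_{\{1,\dots,p\}}\cap I\ne\emptyset)=\lim_{n\to\infty}\frac{w_{N,p}}{w_n^p}\ge\lim_{n\to\infty}\frac{N}{U_p(N)w_n^p}>0 .
\]
By independence, among infinitely many disjoint $p$-sets $S$ there is almost surely one with $\calR_S\cap I\ne\emptyset$ and $\sigma(S)>0$.

Now fix $\ell\in\N$ and put $S_k:=\{i\le\ell:k\in R_{n,i}\}$. The following two events have probability tending to one.
\begin{enumerate}[(a)]
\item \emph{For all $k\le n$, $|S_k|\le p'$.} With $q=p'+1$, the complement has probability at most $\binom\ell qw_{n,q}/w_n^q$, which tends to $0$ by Lemma \ref{lem:sparse}(i).
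\item \emph{Every $S\subset\{1,\dots,\ell\}$ with $R_{n,S}\cap nI\ne\emptyset$ equals $S_k$ for some $k\in nI$} (compare \cite[Lemma 5.5]{SW19}). Take $k=\min(R_{n,S}\cap nI)$, which is independent of the sets $R_{n,i}$, $i\notin S$. By \eqref{eq:Rn}, the complement has probability at most $2^\ell\ell/w_n$.
\end{enumerate}
On (a), the set $S_k$ lies among the $m$ smallest indices of points covering $k$, since $p'\le m$. So every term of $\sigma(S_k)$ is a term of $w_n^{-p/\alpha}X_k^*$, and each remaining term has an index above $\ell$. Hence
\begin{equation}\label{eq:ell}
\max_{1\le k\le n}\big|w_n^{-p/\alpha}X_k^*-\sigma(S_k)\big|\le\binom mp\big(\Gamma_1^{p-1}\Gamma_{\ell+1}\big)^{-1/\alpha}.
\end{equation}
On (a) and (b) together,
\[
\max_{k\in nI}\sigma(S_k)=\max\{\sigma(S):\ S\subset\{1,\dots,\ell\},\ |S|\le p',\ R_{n,S}\cap nI\ne\emptyset\}.
\]
By Lemma \ref{lem:hit}, with probability tending to one this equals
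\[
\calM^{(\ell)}(I):=\max\{\sigma(S):\ S\subset\{1,\dots,\ell\},\ |S|\le p',\ \calR_S\cap I\ne\emptyset\}.
\]
Finally let $\ell\to\infty$. The bound in \eqref{eq:ell} does not depend on $n$ and tends to $0$ almost surely. Since $\sigma(S)=0$ for $|S|<p$, the variables $\calM^{(\ell)}(I)$ increase to $\calM_{\alpha,\beta,p}(I)\vee0=\calM_{\alpha,\beta,p}(I)$, which is at most $\binom{p'}p\Gamma_1^{-p/\alpha}<\infty$. So $w_n^{-p/\alpha}M_n^*(I)\to\calM_{\alpha,\beta,p}(I)$ in probability, and \eqref{eq:goal long} follows.\qed

\section{Convergence for random sup-measures, $\beta_p\le0$}\label{sec:short}

Here $m=p\ge2$, so $X_k^*$ is a single product. Fix $I_1,\dots,I_d\in\calG_0$ and $y_1,\dots,y_d>0$, and let
\[
\psi:=\max_{1\le j\le d}y_j^{-\alpha}\mathbf 1_{I_j},\qquad K:=\max\psi .
\]
The variables $\mathfrak C_{F,p}^{1/\alpha}\calM_\alpha^{\rm is}(I_j)$ are almost surely positive. They are bounded by the respective $y_j$ exactly when no $i$ satisfies $\Gamma_i<\mathfrak C_{F,p}\psi(V_i)$. So we have to show that
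\begin{equation}\label{eq:goal short}
\PP\big(M_n^*(I_j)\le c_ny_j,\ j=1,\dots,d\big)\to\exp\Big(-\mathfrak C_{F,p}\int_0^1\psi(s)\,ds\Big).
\end{equation}

To treat both regimes at once, put
\[
(L_n,\mathfrak q,\mathsf D):=\begin{cases}(\log n,\ \mathfrak q_{F,p},\ \mathsf D_{\beta,p}),&\text{if }\beta_p<0,\\ (\log\log n,\ \kappa^p,\ 1),&\text{if }\beta_p=0,\end{cases}
\qquad t_n:=c_n^{-\alpha},\qquad a_n:=\frac1{w_nL_n},
\]
with $n$ large. Then $\mathfrak C_{F,p}=\mathfrak q\mathsf D/(2\,p!\,(p-1)!)$. By Lemma \ref{lem:sparse}(i) and \eqref{eq:U},
\begin{equation}\label{eq:scale}
w_{n,p}\,t_nL_n^{p-1}\to\mathfrak q .
\end{equation}
Directly from the definitions, for $s=0,\dots,p$,
\begin{equation}\label{eq:logs}
\frac{\log(t_n/a_n^s)}{L_n}\to
\begin{cases}-\beta_s,&\text{if }\beta_p<0,\\ 1,&\text{if }\beta_p=0,\ s=p,\\ -\infty,&\text{if }\beta_p=0,\ s<p.\end{cases}
\end{equation}

Let $\calA_n\subset E^p$ be the set of tuples $((x_i,\varepsilon_i,T_i))_{i\le p}$ such that
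\[
\vv x\in[a_n,1]^p,\qquad[\vv\varepsilon]=1,\qquad[\vv x]<t_n\psi(k/n)\ \text{ for some }k\in T_1\cap\dots\cap T_p\cap[1,n].
\]
We compute the probability that $\Pi$ has no $p$-tuple in $\calA_n$, and then identify this event with the one in \eqref{eq:goal short}.

\subsection{Poisson approximation}
The Mecke formula \cite[Theorem 4.4]{LP18} states that, for measurable $g\ge0$ and $j\in\N$,
\begin{equation}\label{eq:mecke}
\EE\sum_{\substack{z_1,\dots,z_j\in\Pi\\ \text{distinct}}}g(\vv z,\Pi)=\int_{E^j}\EE\, g\big(\vv z,\Pi\cup\{z_1,\dots,z_j\}\big)\,\nu^j(d\vv z).
\end{equation}

\begin{Lem}\label{lem:void}
Let $\calA\subset E^p$ be measurable and symmetric, with $\lambda:=\nu^p(\calA)/p!<\infty$. Let $\xi$ be the number of $p$-element subsets of $\Pi$ that lie in $\calA$, and put
\[
\Delta_r:=\int_{E^r}\big(\nu^{p-r}\{\vv z':(\vv z,\vv z')\in\calA\}\big)^2\,\nu^r(d\vv z).
\]
Then $|\PP(\xi=0)-e^{-\lambda}|\le\sum_{r=1}^{p-1}\Delta_r$.
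\end{Lem}

\begin{proof}
Adding the points of $\vv z\in\calA$ to $\Pi$ increases $\xi$ by $1+D(\vv z)$, where $D(\vv z)$ counts the $p$-sets in $\calA$ that use points of both $\vv z$ and $\Pi$. Let $\phi(s):=\EE s^\xi$. By \eqref{eq:mecke}, for $0<s<1$,
\[
\phi'(s)=\EE\,\xi s^{\xi-1}=\frac1{p!}\int_\calA\EE s^{\xi+D(\vv z)}\,\nu^p(d\vv z).
\]
As $0\le s^\xi-s^{\xi+D}\le D$, a second use of \eqref{eq:mecke} gives
\[
0\le\lambda\phi(s)-\phi'(s)\le\frac1{p!}\int_\calA\EE D(\vv z)\,\nu^p(d\vv z)=\sum_{r=1}^{p-1}\binom pr\frac{\Delta_r}{p!\,(p-r)!}\le\sum_{r=1}^{p-1}\Delta_r .
\]
Multiply by $e^{-\lambda s}$ and integrate over $(0,1)$. The integral of $e^{-\lambda s}(\lambda\phi-\phi')$ is $\PP(\xi=0)-e^{-\lambda}$.
\end{proof}

Write $\xi_n$, $\lambda_n$ and $\Delta_{n,r}$ for these quantities when $\calA=\calA_n$.

\begin{Lem}\label{lem:mean}
We have $\lambda_n\to\mathfrak C_{F,p}\int_0^1\psi(s)\,ds$.
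\end{Lem}

\begin{proof}
The $p$-fold convolution of $\mathbf 1_{[0,h)}=\mathbf 1_{[0,\infty)}-\mathbf 1_{[h,\infty)}$ takes at $z$ the value
\[
\frac1{(p-1)!}\sum_{j=0}^p(-1)^j\binom pj(z-jh)_+^{p-1}.
\]
Take $h=\log(1/a_n)$ and substitute $x_i=a_ne^{z_i}$. This shows that the image of Lebesgue measure on $[a_n,1]^p$ under $\vv x\mapsto[\vv x]$ has density
\[
\rho_n(v)=\frac1{(p-1)!}\sum_{s=0}^p(-1)^{p-s}\binom ps\log_+^{p-1}(v/a_n^s).
\]
By \eqref{eq:logs}, $\rho_n(vt_n)/L_n^{p-1}$ is uniformly bounded for $0<v\le K$ and tends to $\mathsf D/(p-1)!$ for each such $v$. With $A=T_1\cap\dots\cap T_p\cap[1,n]$ and $[\vv x]=vt_n$, the definition of $\calA_n$ gives
\[
\lambda_n=\frac{w_{n,p}\,t_nL_n^{p-1}}{2\,p!}\int_0^K\frac{\rho_n(vt_n)}{L_n^{p-1}}\cdot\frac{\mu^p(A\cap n\{\psi>v\}\ne\emptyset)}{w_{n,p}}\,dv .
\]
The last ratio is at most one, and tends to $\Leb\{\psi>v\}$ by Lemma \ref{lem:sparse}(ii). The claim follows from \eqref{eq:scale} and bounded convergence.
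\end{proof}

\begin{Lem}\label{lem:overlap}
For $r=1,\dots,p-1$ we have $\Delta_{n,r}\le C/L_n$.
\end{Lem}

\begin{proof}
In a tuple from $\calA_n$ we have $[\vv x]\le Kt_n$, so each $x_i$ lies in $J_n:=[a_n,1\wedge Kt_na_n^{1-p}]$. By Lemma \ref{lem:sparse}(iii),
\[
\Delta_{n,r}\le C\,U_r(n)\frac{w_{n,p}^2}{n}\,Q,\qquad
Q:=\int_{J_n^r}\big(\Leb\{\vv x'\in J_n^{p-r}:[\vv x][\vv x']\le Kt_n\}\big)^2d\vv x .
\]
By \eqref{eq:logs} with $s=p$, $\int_{J_n}dx/x\le CL_n$. Integrating one coordinate over all of $(0,\infty)$, we get for $1\le j\le p$ and $y>0$
\begin{equation}\label{eq:volume}
\Leb\{\vv x\in J_n^j:[\vv x]\le y\}\le\int_{J_n^j}\Big(1\wedge\frac y{[\vv x]}\Big)^2d\vv x\le2y\Big(\int_{J_n}\frac{dx}x\Big)^{j-1}\le CyL_n^{j-1}.
\end{equation}
The volume inside $Q$ is at most one, and by \eqref{eq:volume} it is at most $Ct_nL_n^{p-r-1}/[\vv x]$. By \eqref{eq:scale} the latter is at most $\theta_n/[\vv x]$, where $\theta_n:=C/(w_{n,p}L_n^r)$. Using either $\int_{J_n}dx/x^2\le1/a_n$ or \eqref{eq:volume} once more,
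\begin{equation}\label{eq:Q}
Q\le\int_{J_n^r}\Big(1\wedge\frac{\theta_n}{[\vv x]}\Big)^2d\vv x\le\min\big\{\theta_n^2a_n^{-r},\ C\theta_nL_n^{r-1}\big\}.
\end{equation}
Since $a_n^{-r}\le Cn^{1-\beta_r}L_n^r$ and $w_{n,p}\le n$, we obtain
\[
\Delta_{n,r}\le C\,U_r(n)\min\big\{n^{-\beta_r}L_n^{-r},\ L_n^{-1}\big\}.
\]
By \eqref{eq:U}, the first entry of the minimum gives the claim if $\beta_r>0$, and the second gives it if $\beta_r<0$. If $\beta_r=0$, then $r\ge2$ and $\beta_p<0$. So $U_r(n)\le CL_n$, and the first entry suffices again.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}, $\beta_p\le0$}
By Lemmas \ref{lem:void}, \ref{lem:mean} and \ref{lem:overlap}, $\PP(\xi_n=0)$ tends to the right-hand side of \eqref{eq:goal short}. The event on the left-hand side of \eqref{eq:goal short} fails exactly when
\begin{equation}\label{eq:exceed}
\varepsilon_{k,1}\cdots\varepsilon_{k,p}=1\quad\text{and}\quad x_{k,1}\cdots x_{k,p}<t_n\psi(k/n)\qquad\text{for some }k\in\{1,\dots,n\}.
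\end{equation}
Let $\Omega_n$ be the event that
\[
x_{k,1}\ge a_n\quad\text{and}\quad x_{k,1}\cdots x_{k,p-1}\,(x_{k,p+1}\wedge1)>Kt_n\qquad\text{for all }k\in\{1,\dots,n\}.
\]
By \eqref{eq:global}, the first condition fails with probability $\PP(\Gamma_1<a_nw_n)\le1/L_n$. Together with \eqref{eq:gap}, this gives $\PP(\Omega_n)\to1$. It remains to check that on $\Omega_n$ the event \eqref{eq:exceed} coincides with $\{\xi_n\ge1\}$.

Suppose \eqref{eq:exceed} holds at $k$. Then $x_{k,1}\cdots x_{k,p}<Kt_n<x_{k,1}\cdots x_{k,p-1}$, so $x_{k,p}<1$. The first $p$ points covering $k$ therefore form a tuple in $\calA_n$.

Conversely, suppose that $p$ points of $\Pi$ form a tuple in $\calA_n$, and let $k$ be as in the definition of $\calA_n$. Any $p$ points covering $k$, other than the first $p$, have product at least $x_{k,1}\cdots x_{k,p-1}x_{k,p+1}>Kt_n$. So the tuple consists of the first $p$, and \eqref{eq:exceed} holds.

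This proves \eqref{eq:goal short} and completes the proof of Theorem \ref{thm:main}.\qed

\end{document}
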